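# Conformal dimension of Coxeter groups with surface nerves: the sharp genus bound and exact values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cashen, Dani, Schreve and Stark showed that hyperbolic right-angled Coxeter groups with Pontryagin sphere boundary have unbounded conformal dimension. They asked whether this dimension is bounded in terms of the genus $g$ of the nerve, and whether it can be arbitrarily close to $2$. We answer both questions: in genus $g\ge1$ the supremum has order $\log(2g)$ and the infimum is $2$. We also compute the conformal dimension exactly for an unbounded sequence of such groups. Without the right-angled assumption, we obtain exact values that are dense in $[2,\infty)$.

## 1. Introduction

For a hyperbolic group $G$, let $\operatorname{cdim}G$ be the Ahlfors regular conformal dimension of $\partial G$. For one-ended groups this agrees with the conformal Hausdorff dimension used in [CDSS], by [EB].

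If the nerve of a hyperbolic Coxeter group $W$ is a closed orientable surface of genus $g\ge1$, then $\partial W$ is the Pontryagin sphere [Fis; Świ, Theorem 2]. This space has topological dimension $2$, so $\operatorname{cdim}W\ge2$.

**Previous results.**

* Field, Gupta, Lyman and Stark [FGLS] showed that these dimensions are unbounded.
* Cashen, Dani, Schreve and Stark [CDSS, Theorem 5.1] proved the same for right-angled groups.
* Ma [Ma] extended unboundedness to Coxeter groups whose nerves triangulate any fixed closed orientable $3$-manifold.
* The best upper bound we know for an example is $\operatorname{cdim}W<3$, for a group of Douba, Lee, Marquis and Ruffoni [DLMR]; see [CDSS, §1.3].

To our knowledge, no exact value was known for any group with Pontryagin sphere boundary. Question 1.1 of [CDSS] asks whether the dimension can equal $2$ or, failing that, be arbitrarily close to $2$. Question 1.2 asks whether, for right-angled groups, it is bounded in terms of $g$.

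**New results.** Let $\mathcal D_g$ be the set of values $\operatorname{cdim}W$, where $W$ is a hyperbolic right-angled Coxeter group whose nerve is the closed orientable surface of genus $g$.

**Theorem A.** *There is an absolute constant $C_0$ such that for every $g\geq 1$,*
$$\inf\mathcal D_g=2\qquad\text{and}\qquad C_0^{-1}\log(2g)\le\sup\mathcal D_g\le C_0\log(2g).$$

The lower bound on the supremum comes from the construction in [CDSS]. The upper bound and the infimum are new.

The *defining graph* of a Coxeter group has an edge labelled $m_{st}$ whenever $m_{st}<\infty$.

**Theorem B.** *Let $H$ be a hyperbolic Coxeter group whose defining graph $\Gamma$ is triangle-free and cellularly embedded in a closed orientable surface $\Sigma$ of positive genus. For every $\varepsilon>0$, the group $H$ is a special subgroup of a hyperbolic Coxeter group $W$ whose nerve triangulates $\Sigma$, with all labels outside $\Gamma$ equal to $2$, such that*
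$$\operatorname{cdim}H\le\operatorname{cdim}W\le\max\{\operatorname{cdim}H,\,2+\varepsilon\}.$$

**Corollary C.**

1. *For every prime power $q\ge3$, some hyperbolic right-angled Coxeter group with Pontryagin sphere boundary has conformal dimension exactly*
$$1+\frac{\log q}{\log\frac{3+\sqrt5}{2}}.$$
2. *Every number $1+\log(q-1)/\operatorname{arccosh}(m-1)$ that exceeds $2$, with integers $q,m\ge3$, is the conformal dimension of a hyperbolic Coxeter group with Pontryagin sphere boundary. Hence the conformal dimensions of such groups are dense in $[2,\infty)$.*

We do not decide whether the value $2$ itself occurs, or whether density holds among right-angled groups.

Sections 3–5 prove the upper bound in Theorem A. Section 6 proves Theorem B, and Section 7 deduces the remaining statements.

## 2. Background

We use standard facts about Coxeter groups from [Dav]. By Moussong's theorem, a Coxeter group is hyperbolic if and only if it has no irreducible affine special subgroup of rank at least $3$ and no pair of commuting infinite special subgroups. In the right-angled case this means that the defining graph has no induced square.

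A special subgroup $H\le W$ is convex in the Cayley graph. The nearest-point map, or *gate*, $\mathfrak g:W\to H$ is $1$-Lipschitz and $H$-equivariant. It satisfies $d(x,h)=d(x,\mathfrak gx)+d(\mathfrak gx,h)$ for $h\in H$, and hence $(x|h)_1=(\mathfrak gx|h)_1$ for Gromov products. If $W$ is hyperbolic, then $\operatorname{cdim}H\le\operatorname{cdim}W$, and for $\alpha\in\partial H$,
$$x_n\to\alpha\iff\mathfrak gx_n\to\alpha.\tag{2.1}$$

For a hyperbolic group $G$, let $\mathcal A_p(G)$ be the space of continuous functions on $\overline G=G\cup\partial G$ whose increments $df$ along Cayley edges are $p$-summable. We use four published results.

**(F1)** [BK], building on Keith–Kleiner and [Car]. Let $G$ be non-elementary and $p>1$. If $p>\operatorname{cdim}G$, then $\mathcal A_p(G)$ separates the points of $\partial G$. Conversely, if $\partial G$ is connected and $\mathcal A_p(G)$ separates its points, then $\operatorname{cdim}G\le p$.

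**(F2)** [BK]. For each $\theta\in(0,1)$ there is $D_\theta$ with the following property. Let $\mathcal C$ be a countable family of closed sets of positive diameter in a bounded metric space, with $d(C,C')\ge D_\theta\min\{\operatorname{diam}C,\operatorname{diam}C'\}$ for $C\ne C'$. Then any two distinct points not in a common member of $\mathcal C$ are separated by a $\theta$-Hölder function that is constant on each member.

**(F3)** [CM, Theorem 1.1]. Suppose a hyperbolic group is not virtually free and splits as a finite graph of groups with elementary edge groups. Then its conformal dimension is the maximum of $1$ and the conformal dimensions of the infinite vertex groups.

**(F4)** [Bow, Proposition 3.1]. Suppose each pair of vertices of a connected graph lies in a given connected subgraph $\mathcal H(x,y)$. Suppose $\operatorname{diam}\mathcal H(x,y)\le h$ when $d(x,y)\le1$, and $\mathcal H(x,y)$ always lies within $h$ of $\mathcal H(x,z)\cup\mathcal H(z,y)$. Then the graph is hyperbolic, and geodesics from $x$ to $y$ are at bounded Hausdorff distance from $\mathcal H(x,y)$. The constants depend only on $h$.

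## 3. A model chamber from a circle packing

The Cayley graphs in Theorem A have unbounded degree even for fixed $g$. We will replace each of their vertices by a finite hyperbolic graph of controlled degree.

Let $\Gamma$ be a finite graph with vertex set $S$, and let $\kappa\ge1$ and $M\ge2$. A *$(\kappa,M)$-model* for $\Gamma$ is a finite connected graph $X$ with nonempty vertex sets $F_s$, $s\in S$, such that:

* **(M1)** Geodesic triangles are $\kappa$-slim, and each $F_s$ is $\kappa$-quasiconvex.
* **(M2)** $F_s\cap F_t\ne\emptyset$ whenever $s,t$ are adjacent.
* **(M3)** For distinct $r,s,t$ and $R\ge1$, the set of vertices within $R$ of all of $F_r,F_s,F_t$ has diameter at most $\kappa R$.
* **(M4)** Every vertex $b$ satisfies $\deg b+\#\{s:b\in F_s\}\le M$.

**Theorem 3.1.** *Let $W$ be a one-ended right-angled Coxeter group whose defining graph has no induced square and no $4$-clique. If this graph has a $(\kappa,M)$-model, then $\operatorname{cdim}W\le C(\kappa)\log M$.*

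We prove this in Sections 4 and 5. Together with the next proposition, it gives the upper bound in Theorem A.

**Proposition 3.2.** *The $1$-skeleton of any triangulation of the closed orientable surface $\Sigma$ of genus $g\ge1$ has a $(\kappa,M)$-model with $\kappa=O(1)$ and $M=O(g^5)$.*

All implied constants in this section are absolute. By the circle packing theorem [Ste, Chapter 4], $\Sigma$ has a constant curvature metric and closed discs $D_s$ of radii $r_s$ with two properties. Their lifts to the universal cover have disjoint interiors, and discs of adjacent vertices touch. We normalize to curvature $-1$ if $g\ge2$ and to area $4\pi$ if $g=1$. Then
$$\sum_sr_s^2\le4g.\tag{3.1}$$

**Lemma 3.3.**

1. *For $R\ge r>0$, an $r$-separated subset of a ball of radius $R$ has $O(g(R/r)^2)$ points.*
2. *For $x\in\Sigma$ and $r>0$, only $O(g)$ discs satisfy $r_s\ge r$ and $d(x,D_s)\le r$.*
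3. *Given three distinct discs of radius at least $r$, every point is at distance at least $\min\{r,1\}/10$ from one of them.*

*Proof.* (1) If $g=1$ or $R\le4$, lift to the universal cover and compare areas.

Suppose $g\ge2$ and $r\ge4$. Outside at most $3g-3$ standard collars, the injectivity radius exceeds $\operatorname{arcsinh}1$ [Bus, Theorem 4.1.6]. By area, $O(g)$ of the points lie there. In a half-collar, the curves equidistant from the core have length less than $4$. So the distances to the core of two of our points in that half-collar differ by at least $r-2\ge r/2$. These distances lie in an interval of length $2R$. The total count is therefore $O(gR/r)$.

If $r<4<R$, cover the ball by $O(gR)$ balls of radius $4$ and use the first case.

(2) For $r\ge1$, use (3.1). For $r<1$, lifts of these discs contain discs of radius $r$ with disjoint interiors, all inside one ball of radius $3r$.

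(3) Put $\rho=\min\{r,1\}$, and suppose all three discs are within $d$ of $x$. In the universal cover we find three discs of radius $\rho$, with disjoint interiors, whose centres are within $\rho+d$ of a lift $\tilde x$. Two centres subtend an angle at most $2\pi/3$ at $\tilde x$. Points within $\rho\le1$ of $\tilde x$ that subtend such an angle are at distance at most $2\operatorname{arcsinh}(\frac{\sqrt3}2\sinh\rho)\le1.8\rho$. Hence $2\rho\le1.8\rho+2d$. ∎

*Proof of Proposition 3.2.* We use a hyperbolic filling in the style of [BP], with scale ratio $\Lambda=4g$. Put $j_s=\lfloor\log_\Lambda r_s\rfloor$. Choose integers $j_0\le\min j_s$ and $j_1\ge\max j_s$ with $\Lambda^{j_1}>\operatorname{diam}\Sigma$. For $j_0\le j\le j_1$, choose a maximal $\Lambda^j$-separated set $N_j\subset\Sigma$.

The vertices of $X$ are the pairs $(x,j)$ with $x\in N_j$. Distinct vertices $(x,i),(y,j)$ are adjacent if $|i-j|\le1$ and $d(x,y)\le3\Lambda^{\max(i,j)}$. For $z\in\Sigma$, let $z[j]$ be a vertex of level $j$ nearest to $z$. Set
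$$F_s=\{(x,j):j\le j_s,\ d(x,D_s)\le\Lambda^j\}.$$
This contains $z[j]$ for all $z\in D_s$ and $j_0\le j\le j_s$, which gives (M2).

For $a=(x,i)$ and $b=(y,j)$, let $k=k(a,b)$ be the least integer $k\ge\max(i,j)$ with $d(x,y)\le\Lambda^k$. We claim that
$$d_X(a,b)=2k-i-j+O(1).\tag{3.2}$$
The path $x[i],\dots,x[k],y[k],\dots,y[j]$ gives the upper bound. Conversely, a path from $a$ to $b$ with highest level $l$ has length $2l-i-j+e$ for some $e\ge0$. Summing geometric series over one ascent and one descent gives $d(x,y)\le(8+3e)\Lambda^l$. Thus $2k\le2l+2\lceil\log_4(8+3e)\rceil\le2l+e+O(1)$, which proves (3.2).

By (3.2), the Gromov product based at the unique top vertex is $j_1-k(a,b)+O(1)$. Since $k(a,c)\le\max\{k(a,b),k(b,c)\}+1$, the graph $X$ is uniformly hyperbolic. The paths just described are then uniformly close to geodesics.

If $a,b\in F_s$, then $d(x,y)\le4r_s$, so $k\le j_s+2$. Choose $z\in D_s$ within $\Lambda^i$ of $x$. For $i\le l\le j_s$, the vertex $x[l]$ is within $1$ of $z[l]\in F_s$, and similarly for $y$. So the path stays within $3$ of $F_s$. This proves (M1).

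For (M3), let $D_s$ be the smallest of the three discs. Let $(x,j)$ be within an integer distance $R\ge1$ of all three sets. Then $j\le j_s+R$, and $x$ is within $(3R+1)\Lambda^{j+R}\le\Lambda^{j+2R}$ of each disc. We have $r_s\le\Lambda$ by (3.1), so Lemma 3.3(3) gives
$$\Lambda^{j+2R}\ge r_s/(10\Lambda)\ge\Lambda^{j_s-3}.$$
Thus $|j-j_s|=O(R)$. By (3.2), $(x,j)$ is within $O(R)$ of $c[j_s]$, where $c$ is the centre of $D_s$.

Finally, parts (1) and (2) of Lemma 3.3 give (M4) with $M=O(g\Lambda^4)$. ∎

## 4. Gluing the chambers

Fix the data of Theorem 3.1. We call the elements of $S$ *letters*. **In Sections 4 and 5, $O(\cdot)$ constants depend only on $\kappa$.** Both "near" and $\approx$ mean "within distance $O(1)$".

### 4.1. Projections

Let $p,p'$ be nearest-point projections to $O(1)$-quasiconvex sets $F,F'\subset X$. We use these standard consequences of slim triangles.

* **(P1)** $d(pa,pb)\le d(a,b)+O(1)$. A geodesic from $a$ to a point near $F$ passes near $pa$.
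* **(P2)** If $d(pa,pb)$ exceeds a suitable constant, then $[pa,pb]$ lies near $[a,b]$.
* **(P3)** If a sufficiently long geodesic lies near both $F_s$ and $F_t$, then $d(F_s,F_t)\le6\kappa$.

They imply:

* **(P4)** If $d(F,F')=O(1)$, then $p$ sends points near $F'$ to points near $F'$, and $pp'\approx p'p$. In all cases $pp'p\approx pp'$.

Indeed, let $z$ be near both sets. If $a$ is near $F'$, then $pa$ is near $[a,z]$ and hence near $F'$. For arbitrary $a$, the points $pp'a$ and $p'pa$ are therefore near both sets. By (P1), the geodesic from $a$ to either passes near the other, so $pp'a\approx p'pa$. The last assertion follows if $d(F,F')=O(1)$. Otherwise $p(F')$ has diameter $O(1)$ by (P2), and it follows again.

Let $p_s$ be a projection to $F_s$. Iterating (P1) and (P2), and using (M3), gives:

* **(P5)** Let $P$ be a composition of boundedly many maps $p_s$. If $d(Pa,Pb)$ exceeds a suitable constant, then $[Pa,Pb]$ lies near $[a,b]$ and near every $F_s$ involved. If three distinct letters are involved, the image of $P$ has diameter $O(1)$.

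For $w\in W$, choose a reduced word and list its distinct letters $s_1,s_2,\dots$ in order of first occurrence. Define $P_w=p_{s_1}p_{s_2}p_{s_3}$, omitting factors if there are fewer than three letters.

**Lemma 4.1.** *Up to $\approx$, the map $P_w$ is independent of the reduced word. If $\ell(ww')=\ell(w)+\ell(w')$, then $P_{ww'}\approx P_wP_{w'}$.*

*Proof.* Given two reduced words for $w$, consider the at most six letters that are among the first three distinct letters of either word. Order them by first occurrence in each word. Reduced words differ by commutations, so two letters appearing in opposite orders commute. By (M2) and (P4), the two compositions over these letters agree up to $\approx$. By (P5), factors after the third can be dropped.

For the second assertion, use the concatenated word. The composition $P_wP_{w'}$ has at most six factors and the same first three distinct letters as this word. Drop all factors after the third distinct letter by (P5). Then remove repetitions using $p_sp_s=p_s$ and $p_sp_tp_s\approx p_sp_t$. ∎

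### 4.2. The graphs $Y$ and $\widehat Y$

Let $Y$ be the graph whose vertices are pairs $(u,b)$ with $u\in W$ and $b$ a vertex of $X$. Join $(u,b)$ to $(u,b')$ when $b,b'$ are adjacent, and to $(us,b)$ when $b\in F_s$. This graph is connected and has degree at most $M$. The group $W$ acts on it properly and cocompactly.

For $u\in W$ and $\xi=(x,a)\in Y$, put $\pi_u\xi=P_{u^{-1}x}(a)$. Let $I(x,y)\subset W$ be the union of the Cayley geodesics from $x$ to $y$. Lemma 4.1 gives
$$\pi_u\xi\approx P_{u^{-1}v}\,\pi_v\xi\qquad\text{for }v\in I(u,x).\tag{4.1}$$
The map $\pi_u$ changes by $O(1)$ along each edge of $Y$. For the first kind of edge this is (P1). For the second it follows from Lemma 4.1, since $p_sb=b$ for $b\in F_s$.

Call a nonadjacent pair $e=\{s,t\}$ *close* if $d(F_s,F_t)\le6\kappa$. In a circle packing, such pairs include nearly tangent discs. The set $\operatorname{lk}e$ of common neighbours of $s$ and $t$ is a clique, since there are no induced squares. For a close pair put
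$$E_e=\langle e\cup\operatorname{lk}e\rangle,\qquad P_e=p_sp_t,\qquad O_e=P_e(X).$$
The group $E_e$ is two-ended. By (P4), a point is near $O_e$ exactly when it is near both $F_s$ and $F_t$, and then $P_e$ moves it by $O(1)$.

The *peripheral sets* of $Y$ are the sets $uE_e\times O_e$. By (P4),
$$\xi\in uE_e\times O_e,\ \ v\in uE_e\quad\Longrightarrow\quad\pi_v\xi\text{ is near }O_e.\tag{4.2}$$
Form $\widehat Y$ by adding, for each peripheral set, a cone vertex joined to all of its points.

For $\xi=(x,a)$ and $\eta=(y,a')$, put $J_u=[\pi_u\xi,\pi_u\eta]\subset X$ and
$$\mathcal H(\xi,\eta)=\bigcup_{u\in I(x,y)}\{u\}\times J_u.$$

**Lemma 4.2.** *If $u,us\in I(x,y)$, then some point of $J_u$ is near $F_s$, and every such point is near $J_{us}$.*

*Proof.* By symmetry assume $u$ is closer to $x$ than $us$ is. Put $b=\pi_u\xi$ and $c=\pi_{us}\eta$. By (4.1), up to bounded error $J_u=[b,p_sc]$ and $J_{us}=[p_sb,c]$. By (P1), the part of either segment near $F_s$ is, up to bounded error, $[p_sb,p_sc]$. ∎

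**Proposition 4.3.** *The graph $\widehat Y$ is $O(1)$-hyperbolic. Its geodesics from $\xi$ to $\eta$ are at Hausdorff distance $O(1)$ from $\mathcal H(\xi,\eta)$.*

*Proof.* We apply (F4) to bounded neighbourhoods of the sets $\mathcal H$, representing each cone vertex by one of its neighbours. These neighbourhoods are connected by Lemma 4.2. The set $\mathcal H(\xi,\eta)$ has diameter $O(1)$ in $\widehat Y$ if $\xi,\eta$ are adjacent in $Y$. By (4.2), the same holds if they lie in one peripheral set.

It remains to prove slimness. Let $\zeta=(z,a'')$ and $(u,b)\in\mathcal H(\xi,\eta)$. The Cayley graph is the $1$-skeleton of a CAT(0) cube complex. Let $m$ be the median of $x,y,z$.

*Step 1. The point $(u,b)$ is near, in $\widehat Y$, a point of $\mathcal H(\xi,\eta)$ whose first coordinate lies in $I(x,m)\cup I(m,y)$.*

Let $u'=\operatorname{med}(x,u,m)$ and $u''=\operatorname{med}(y,u,m)$. Let $A$ and $B$ be the sets of letters of $u^{-1}u'$ and $u^{-1}u''$. If either is empty, there is nothing to prove.

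A wall between $u$ and $u'$ separates $\{x,m\}$ from $\{u,y\}$. A wall between $u$ and $u''$ separates $\{y,m\}$ from $\{u,x\}$. Two such walls cross. Hence every letter of $A$ is adjacent to every letter of $B$, and so $A$ or $B$ is a clique.

Take $s\in A$ and $t\in B$. The set $F=F_s\cup F_t$ is $O(1)$-quasiconvex and meets $F_r$ for every $r\in A\cup B$. There is a reduced expression $u^{-1}x=wsw'$ with all letters of $w$ in $A$. Lemma 4.1 and (P4) show that $\pi_u\xi\approx P_wp_sP_{w'}(a)$ is near $F$. Similarly $\pi_u\eta$ is near $F$, and therefore so is $b$.

The bound is uniform in $s,t$. Thus $b$ is near all $F_s$ with $s\in A$, or near all $F_t$ with $t\in B$. By symmetry assume the former.

If $A$ is a clique, then $d(u,u')\le3$. At most three applications of Lemma 4.2 move $(u,b)$ a bounded distance to $\{u'\}\times J_{u'}$. Otherwise $B$ is a clique, and the same argument reaches $u''$ unless $b$ is far from some $F_t$ with $t\in B$.

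In that last case, (P4) shows that the long segment $[b,p_tb]$ lies near every $F_s$ with $s\in A$. By (M3) and (P3), $A$ is a close pair $e$. The point $b$ is near $O_e$. So is $\pi_{u'}\eta$, by (4.1), because $u\in I(u',y)$. Hence $(u,b)$ and $(u',\pi_{u'}\eta)$ are near the same peripheral set. This completes Step 1.

*Step 2.* By symmetry we may now assume $u\in I(x,m)\subset I(x,z)$. If $b$ is near $[\pi_u\xi,\pi_u\zeta]$, then $(u,b)$ is near $\mathcal H(\xi,\zeta)$.

Otherwise $b$ is near $[\pi_u\zeta,\pi_u\eta]$, and this segment is long. By (4.1), its endpoints are near the images of $\pi_m\zeta$ and $\pi_m\eta$ under $P_{u^{-1}m}$. By (P5), $u^{-1}m$ involves at most two letters, and the segment lies near their sets $F_s$ and near $[\pi_m\zeta,\pi_m\eta]$.

If these letters commute, then $d(u,m)\le2$ and $(u,b)$ is near $(m,b)$ in $Y$. If they do not, they form a close pair by (P3), and $(u,b)$ is near $(m,b)$ in $\widehat Y$. In both cases $(m,b)$ is near $\mathcal H(\zeta,\eta)$. ∎

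Next we prove a uniform version of Bowditch's fineness property.

**Proposition 4.4.** *Let $\xi,\eta$ lie in a peripheral set $\mathcal R$. If a path of length $n$ in $\widehat Y$ joins them and avoids the cone vertex of $\mathcal R$, then $d_Y(\xi,\eta)=O(n^2)$.*

*Consequently, the non-cone vertices of an embedded cycle of length $n$ in $\widehat Y$ have $Y$-diameter $O(n^3)$.*

*Proof.* Translate so that $\mathcal R=E_e\times O_e$, and let $\mathfrak g:W\to E_e$ be the gate. Consider the map $(x,a)\mapsto\mathfrak gx$ and the maps $P_e\pi_v$ for $v\in E_e$. Each changes by $O(1)$ along edges of $Y$. We claim that each sends any other peripheral set $\mathcal R'=uE_{e'}\times O_{e'}$ to a set of diameter $O(1)$.

Suppose $\mathfrak g(uE_{e'})$ has diameter greater than $3$. A reduced word of length greater than $3$ in $E_e$ uses both letters of $e$. So walls with these two labels cross both $E_e$ and $uE_{e'}$. This forces $e=e'$, since $e'$ is the only nonadjacent pair in $e'\cup\operatorname{lk}e'$. Every wall separating the two cosets crosses those two walls, so its label lies in $\operatorname{lk}e$. A shortest path between the cosets therefore has all its labels in $\operatorname{lk}e$. Hence the cosets coincide, a contradiction.

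Now fix $v\in E_e$, and let $v'$ be its gate in $uE_{e'}$. By (4.1) and (4.2), the set $P_e\pi_v(\mathcal R')$ lies near the image of $P_eP_{v^{-1}v'}P_{e'}$. This composition involves three distinct letters unless $e=e'$ and $v^{-1}v'\in\langle e\rangle$, which would mean $\mathcal R'=\mathcal R$. So (P5) proves the claim.

Write $\xi=(x,a)$ and $\eta=(y,a')$. Applying the claim along the given path yields $d(x,y)=O(n)$. With (4.2), it also yields $d(\pi_v\xi,\pi_v\eta)=O(n)$ for every $v\in I(x,y)\subset E_e$. Follow the segments $\{v\}\times J_v$ along a geodesic from $x$ to $y$. By Lemma 4.2, this gives a path in $Y$ of length $O(n^2)$. ∎

## 5. Proof of Theorem 3.1

This section is a quantitative form of Gerasimov's argument for Floyd metrics [Ger].

**Lemma 5.1.** *There is a constant $D=D(\kappa)\geq 1$ with the following property. Let $\gamma_1,\gamma_2,\gamma_3$ be a geodesic triangle in $\widehat Y$ with corners in $Y$. Then every vertex $v\in\gamma_1\cap Y$ is within $Y$-distance $D$ of $(\gamma_2\cup\gamma_3)\cap Y$.*

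*Proof.* Let $\delta=O(1)$ be a positive integer slimness constant for $\widehat Y$. Assume $v\notin\gamma_2\cup\gamma_3$. In each direction from $v$, follow $\gamma_1$ for $2\delta+1$ steps, or until a corner is reached, and then take a shortest path to $\gamma_2\cup\gamma_3$. This gives paths $\sigma_\pm$ of length at most $3\delta+1$, ending at points $z_\pm$. They meet only at $v$ and do not return to $v$.

We claim there is a path $\tau$ of length $O(\delta)$ from $z_-$ to $z_+$ whose edges either lie in $\gamma_2\cup\gamma_3$ or are at distance greater than $3\delta+1$ from $v$. This is clear if $z_\pm$ lie on the same side. It is also clear if $z_-$ is within $20\delta$ of the common corner $\zeta$ of $\gamma_2$ and $\gamma_3$. Otherwise, move $20\delta$ from $z_-$ towards $\zeta$. Since $d(z_-,z_+)\le6\delta+2$, slimness of the triangle $z_-z_+\zeta$ gives a shortcut of length at most $\delta$ to $[z_+,\zeta]$. This shortcut is at distance greater than $3\delta+1$ from $v$, which proves the claim.

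Take a shortest path within $\tau$ from $\sigma_-$ to $\sigma_+$. Its first edge touches $\sigma_-$, so it lies in $\gamma_2\cup\gamma_3$. Closing up through $\sigma_\pm$ gives an embedded cycle of length $O(\delta)$ that contains $v$ and this edge. The edge has an endpoint in $Y$. Apply Proposition 4.4. ∎

**A Floyd metric.** Fix $o\in Y$ and put $\lambda=2^{-1/(2D)}$. Give each edge of $Y$ at distance $k$ from $o$ the length $\lambda^k$, and let $\rho$ be the resulting path metric. For $\xi,\eta\in Y$ define
$$\mu(\xi,\eta)=\max\{\lambda^{d_Y(o,v)}:v\in Y\text{ lies on a }\widehat Y\text{-geodesic from }\xi\text{ to }\eta\}.$$
Lemma 5.1 gives $\mu(\xi,\eta)\le\sqrt2\max\{\mu(\xi,\zeta),\mu(\zeta,\eta)\}$.

Frink's induction now shows that a chain $\xi_0,\dots,\xi_n$ with $n\ge1$ and $\sum\mu(\xi_{i-1},\xi_i)=T$ satisfies $\mu(\xi_0,\xi_n)\le2T$. Indeed, choose a step such that the parts before and after it each have sum at most $T/2$. By induction, the endpoints of each of the at most three parts have $\mu\le T$. Apply the preceding inequality twice.

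On an edge of $Y$, the value of $\mu$ is the assigned length. Hence
$$\rho(\xi,\eta)\ge\tfrac12\mu(\xi,\eta)\qquad(\xi\ne\eta).\tag{5.1}$$

The graph $Y$ is quasi-isometric to $W$, so it is hyperbolic with boundary $\partial W$. We need no control of its hyperbolicity constant. A $Y$-geodesic has at most $2k+2$ edges at distance $k$ from $o$, so geodesics far from $o$ have small $\rho$-length. Thus $\rho$ extends to a continuous pseudometric on $Y\cup\partial W$.

**Lemma 5.2.** *If $\alpha\ne\omega$ in $\partial W$, then $\rho(\alpha,\omega)>0$.*

*Proof.* Suppose not. Then there are paths with $\rho$-length tending to $0$ whose endpoints tend to $\alpha$ and $\omega$. They eventually miss every finite set. A subsequence therefore converges to a continuum in $\partial W$ that contains $\alpha$ and $\omega$ and on which $\rho$ vanishes. The cosets $uE_e$ have only countably many limit points in total. Moving $\alpha$ within the continuum, we may assume that it is none of these and is still different from $\omega$.

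Let $(x_n)_{n\in\mathbb Z}$ be a Cayley geodesic from $\omega$ to $\alpha$. Put $\xi_n=(x_n,b_0)$ for a fixed vertex $b_0$.

We claim that $(\xi_n)_{n\ge0}$ is unbounded in $\widehat Y$. Otherwise, for some fixed $N$, there are chains $x_0=y_0^n,\dots,y_N^n=x_n$ in which consecutive terms are equal, adjacent, or in a common coset $uE_e$. Pass to a subsequence so that each $y_i^n$ converges in $\overline W$, and take the first $i$ for which the limit is $\alpha$. The geodesics from $y_{i-1}^n$ to $y_i^n$ have lengths tending to infinity and meet a fixed finite set. Cosets are convex, so infinitely many of these geodesics lie in one coset $uE_e$. Then $\alpha$ is a limit point of that coset, a contradiction.

Let $\gamma_n$ be a $\widehat Y$-geodesic from $\xi_{-n}$ to $\xi_n$. By Proposition 4.3 and finiteness of $X$, there is $h$ such that $\xi_i$ is within $\widehat Y$-distance $h$ of $\gamma_n\cap Y$ whenever $|i|\le n$. By the claim, we can fix $i>0$ and a vertex $v\in Y$ on a $\widehat Y$-geodesic $[\xi_0,\xi_i]$, at distance greater than $h+2D$ from both ends.

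For $n\ge i$, form a geodesic quadrilateral from $[\xi_0,\xi_i]$, a subsegment of $\gamma_n$, and two sides of length at most $h$. By two applications of Lemma 5.1, $v$ is within $Y$-distance $2D$ of a vertex on one of the other three sides. By the choice of $v$, that vertex lies on $\gamma_n$. Now (5.1) gives
$$\rho(\xi_{-n},\xi_n)\ge\tfrac12\lambda^{d_Y(o,v)+2D}\qquad(n\ge i),$$
a contradiction. ∎

The functions $\rho(\omega,\cdot)$ therefore separate the points of $\partial W$. There are at most $M^{k+1}$ edges at distance $k$ from $o$, and on each of them the increment is at most $\lambda^k$. So the increments are $p$-summable whenever $M\lambda^p<1$.

Represent the Cayley edges equivariantly by paths in $Y$. These paths have bounded length and overlap, so the restrictions of our functions to $W\times\{b_0\}$ lie in $\mathcal A_p(W)$. By (F1), $\operatorname{cdim}W\le2D\log_2M$. This proves Theorem 3.1. ∎

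## 6. Proof of Theorem B

We fill the faces of $\Gamma$ with Kleinian reflection groups whose boundary planes are far apart. As in the amalgam construction of [BK], this produces functions that are constant on those planes. The following lemma combines them with functions on the original group without increasing $p$.

### 6.1. An extension lemma

**Lemma 6.1.** *Let $H$ be an infinite special subgroup of a hyperbolic Coxeter group $W$. Suppose $\mathcal A_p(W)$ separates each point of $\partial H$ from each point of $\partial W\setminus\partial H$. Then every $f\in\mathcal A_p(H)$ agrees on $\partial H$ with a function in $\mathcal A_p(W)$.*

*Proof.* By (2.1), the closure of $\mathfrak g^{-1}(1)$ misses $\partial H$. The space $\mathcal A_p(W)$ is a vector lattice containing the constants and the finitely supported functions. By compactness it contains a function $0\le\psi\le1$ that equals $1$ on $\mathfrak g^{-1}(1)$ and vanishes on a neighbourhood of $\partial H$. By (2.1), there is $r$ such that $\psi(x)\ne0$ implies $d(1,\mathfrak gx)\le r$.

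For $h\in H$ put $\psi_h(x)=\psi(h^{-1}x)$, and define on $W$
$$\tilde f=\frac{\sum_hf(h)\psi_h}{\sum_h\psi_h}.$$
The denominator is at least $1$, and at $x$ only terms with $d(h,\mathfrak gx)\le r$ contribute. Each point outside $\partial H$ has a neighbourhood on which $\mathfrak g$ is bounded, so the sums are locally finite there. If $x_n\to\alpha\in\partial H$, then $\tilde f(x_n)\to f(\alpha)$ by (2.1). Thus $\tilde f$ extends continuously and equals $f$ on $\partial H$.

Let $\epsilon_h$ be the oscillation of $f$ on the ball of radius $2r+2$ about $h$ in $H$. For a Cayley edge $e$ at $x$, subtracting the constant $f(\mathfrak gx)$ from $f$ shows that
$$|d\tilde f(e)|\le C\sum_h\epsilon_h|d\psi_h(e)|,$$
with boundedly many nonzero terms. Hence
$$\|d\tilde f\|_p^p\le C'\|d\psi\|_p^p\sum_h\epsilon_h^p\le C''\|d\psi\|_p^p\,\|df\|_p^p<\infty.\qquad∎$$

### 6.2. Filling a heptagon

Let $Z$ be a $7$-cycle $z_1,\dots,z_7$ with one label $m\ge2$ and all other labels $2$. Cone a heptagon from its centre. Subdivide each of the seven resulting *coarse* triangles regularly into $n^2$ triangles, where $n\ge3$, and call the result $T$. Join $z_i$ to every vertex on the $i$th side of $T$. This gives a triangulated disc $\Delta$ with boundary $Z$. Label all new edges $2$.

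Let $\Delta^+$ be the sphere obtained by coning off $Z$, again with new labels $2$. We check that $\Delta^+$ is flag and has no induced square.

The disc $T$ has these properties because its interior degrees are at least $6$. By construction, every edge between two boundary vertices of $T$ lies in a side. Also, two nonadjacent vertices of a side have no common neighbour in $T$ outside that side. These facts give flagness. They also exclude induced squares that meet $Z$ in one vertex or in two adjacent vertices. Any remaining induced square would contain two nonadjacent vertices of $Z$, but the common neighbours of such a pair form a clique.

By Andreev's theorem [And], $\Delta^+$ is dual to a compact Coxeter polyhedron in $\mathbb H^3$ with the given labels. Its faces are a *base* corresponding to the cone vertex, seven lateral faces, and *roof* faces indexed by the vertices of $T$.

Let $\Pi$ be the plane of the base, and let $\Pi^-$ be the closed half-space on the side away from the polyhedron. The special subgroup $W_\Delta$ is convex cocompact. Its subgroup $W_Z$ preserves $\Pi$, with the base as fundamental domain.

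**Lemma 6.2.** *Given $R$, the following holds for all large $n$. The half-spaces $w\Pi^-$, for $w\in W_\Delta/W_Z$, are pairwise at distance at least $2R$, and each is at distance at least $R$ from every roof plane.*

*Proof.* The $W_Z$-translates of the roof planes bound a right-angled convex polyhedron $\Omega$ containing $\Pi^-$. It is a chamber for the reflection group generated by the $W_\Delta$-conjugates of the roof reflections. So the sets $w\Omega$, for $w\in W_\Delta/W_Z$, have disjoint interiors, and these interiors miss all roof planes. It therefore suffices to show that the roof planes are far from $\Pi$.

Orthogonal projection maps $\partial\Omega$ homeomorphically onto $\Pi$. The faces of $\Omega$ are dual to the planar triangulation $\widetilde T$ obtained by developing $T$ under $W_Z$. For a vertex $a$ of $\widetilde T$, the corresponding plane $\Pi_a$ projects to an open disc $D_a\subset\Pi$. Its radius $\rho_a$ satisfies
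$$\sinh\rho_a\,\sinh d(\Pi,\Pi_a)=1.$$
We show that $\max\rho_a\to0$, using the length–area argument of Rodin and Sullivan [RS].

Discs of adjacent vertices meet orthogonally. Other pairs of discs are disjoint, because nonadjacent faces of an acute-angled polyhedron span disjoint planes [And]. Hence the concentric discs of half the radius are pairwise disjoint. The base has area less than $5\pi$, and vertex stabilizers in $W_Z$ have order at most $2m$. Therefore
$$\sum_{a\in T}\rho_a^2\le40m.\tag{6.1}$$

The vertices of $\widetilde T$ have degree $6$, except for the coarse vertices, whose degrees lie between $7$ and $4m$. Fix a vertex $a$. One of its coarse barycentric coordinates is at least $1/3$, and this coordinate changes by at most $1/n$ along an edge. So combinatorial balls about $a$ of radius less than $n/3$ lie in the open star of one coarse vertex. That star consists of at most $4m$ coarse triangles.

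Since all degrees are at least $6$, the combinatorial spheres $S_j$ about $a$ are cycles surrounding $a$. The combinatorial Gauss–Bonnet formula gives $|S_j|\le4mj$ for $j<n/3$.

For $j\ge2$, the discs of $S_j$ contain a closed curve that surrounds the projection of the face $a$ and misses $D_a$. This curve therefore surrounds $D_a$, so $\rho_a\le\sum_{b\in S_j}\rho_b$. Cauchy–Schwarz and (6.1) give
$$\rho_a^2\sum_{2\le j<n/3}\frac1{4mj}\le\sum_{2\le j<n/3}\ \sum_{b\in S_j}\rho_b^2\le160m^2.$$
Thus $\max\rho_a\to0$ as $n\to\infty$. ∎

**Lemma 6.3.** *Given $\varepsilon>0$, the following holds for large $n$ and all $p>2+\varepsilon$. Let $a$ be a vertex of $T$. Let $x_i,y_i\in W_\Delta$ converge to $\alpha,\omega\in\overline{W_\Delta}$, and suppose the edge $(1,a)$ lies on a geodesic from $x_i$ to $y_i$ for every $i$. Then some $f\in\mathcal A_p(W_\Delta)$, constant on every coset $wW_Z$, separates $\alpha$ from $\omega$.*

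*Proof.* Use the ball model, with the origin on a roof plane. The closures of the half-spaces $w\Pi^-$ are intersections of the closed unit ball with Euclidean balls. Suppose two of these balls have radii $r\le r'$ and are at Euclidean distance $\tau r$. The inversive distance formula and Lemma 6.2 give
$$(\tau r)^2+2\tau r(r+r')\ge2rr'(\cosh2R-1).$$
Hence $\tau^2+4\tau\ge2(\cosh2R-1)$. For large $R$, fact (F2) therefore applies to this family with $\theta=2/(2+\varepsilon)$.

Choose $o$ in the interior of the base. The orbit map $w\mapsto wo$ extends to an embedding of $\overline{W_\Delta}$ in the closed ball. The points $\alpha$ and $\omega$ are distinct, and their images lie in opposite closed half-spaces of $\Pi_a$. Each $\overline{w\Pi^-}$ misses $\overline{\Pi_a}$, so none contains both images.

Let $\phi$ be the $\theta$-Hölder function given by (F2), and put $f(w)=\phi(wo)$. This function is constant on cosets of $W_Z$. Its increments at $w$ are at most $Ce^{-\theta d(o,wo)}$. A ball of radius $t$ in $\mathbb H^3$ contains at most $C'e^{2t}$ orbit points. Since $p\theta>2$, the increments are $p$-summable. ∎

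### 6.3. The construction

In each face of $\Gamma\subset\Sigma$, add a central vertex and join it to every corner by a path of length $3$. Label the new edges $2$. The resulting graph $\Gamma'$ has no new cycles of length less than $6$, and each of its faces is bounded by an induced $7$-cycle as in §6.2. Its Coxeter group $H'$ is hyperbolic.

The group $H'$ is obtained from $H$ by free products with $\mathbb Z/2$, followed by amalgams with virtually free groups over infinite dihedral groups. Since $\Gamma$ contains an induced cycle, $H$ has a cocompact Fuchsian special subgroup, so $\operatorname{cdim}H\ge1$. By (F3), $\operatorname{cdim}H'=\operatorname{cdim}H$.

Fill each face of $\Gamma'$ with a disc $\Delta$ satisfying Lemma 6.3. This gives a labelled flag triangulation $L$ of $\Sigma$, in which $\Gamma'$ and every $\Delta$ are full subcomplexes. Each triangle has at least two labels $2$, so $L$ is the nerve of its Coxeter group $W$. Call the vertices outside $\Gamma'$ *new*.

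Suppose an induced square contains a new vertex $a\in\Delta$. The neighbours of $a$ in $\Gamma'$ form a clique, so one of its two neighbours in the square is new. The square then lies in $\Delta$, which is impossible. Thus all induced squares lie in $\Gamma$. Cliques of $L$ generate finite groups. A commuting pair of infinite special subgroups would therefore give an induced square with all labels $2$, and $\Gamma$ has none. By Moussong's theorem, $W$ is hyperbolic.

Fix $p>\max\{\operatorname{cdim}H,2+\varepsilon\}$.

**Claim.** *If a bi-infinite Cayley geodesic $(x_i)$ has an edge with a new label, then $\mathcal A_p(W)$ separates its endpoints.*

Translate so that the edge is $(x_0,x_1)=(1,a)$, where $a$ is a new vertex of a disc $\Delta$ with boundary $Z$. Let $\mathfrak g:W\to W_\Delta$ be the gate. For $i\ge1$, the edge lies on a geodesic from $\mathfrak gx_{-i}$ to $\mathfrak gx_i$. Pass to convergent subsequences and take $f$ from Lemma 6.3. It suffices to show that $f\circ\mathfrak g\in\mathcal A_p(W)$.

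The group $W$ is an amalgam over $W_Z$ with $W_\Delta$ as one factor. So each component of the complement of $W_\Delta$ in the Cayley graph attaches along a single coset of $W_Z$. Consequently $f\circ\mathfrak g$ has zero increment on every edge outside $W_\Delta$. It extends continuously at $\partial W_\Delta$ by (2.1). It is constant on a neighbourhood of any other boundary point, since vertices close to such a point are joined by geodesics missing $W_\Delta$. This proves the claim.

Now let $\alpha\in\partial H'$ and $\omega\in\partial W\setminus\partial H'$. By (2.1), there are $y_i\to\omega$ with a constant gate $h\in H'$. Choose $h_i\in H'$ tending to $\alpha$. There are geodesics from $h_i$ through $h$ to $y_i$, and the first edge after $h$ has a new label. Passing to a limit and using the claim, we separate $\alpha$ from $\omega$.

Thus Lemma 6.1 applies to $H'$. With (F1), it shows that $\mathcal A_p(W)$ separates the points of $\partial H'$, and hence of each translate of $\partial H'$.

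Finally, join any two distinct points of $\partial W$ by a geodesic. Either it has a new label, or it lies in a coset of $H'$. In both cases $\mathcal A_p(W)$ separates the two points. By (F1), $\operatorname{cdim}W\le p$. The lower bound holds because $H$ is a special subgroup. This proves Theorem B. ∎

## 7. Proofs of Corollary C and Theorem A

*Proof of Corollary C.* Let $\Gamma_q$ be the incidence graph of the projective plane over $\mathbb F_q$. Its right-angled Coxeter group acts geometrically on a Fuchsian building of thickness $q+1$, whose chambers are squares with angles $\pi/3$. By Bourdon's formula [Bo00] (see [CDSS, §6.1]), its conformal dimension is $1+\log q/\log\beta$, where $\beta$ is the growth rate of the reflection group of that square. By Steinberg's formula, $\beta$ is the largest root of
$$1-\frac4{1+t}+\frac4{(1+t)(1+t+t^2)}=\frac{t^2-3t+1}{1+t+t^2}.$$
So $\beta=(3+\sqrt5)/2<3$, and the dimension exceeds $2$ for $q\ge3$.

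The Coxeter group of $K_{q,q}$ with all labels $m\ge3$ acts geometrically on the right-angled Fuchsian building with $2m$-gonal chambers and links $K_{q,q}$. Its conformal dimension is $1+\log(q-1)/\operatorname{arccosh}(m-1)$ by [Bo97].

All these graphs are connected, triangle-free and nonplanar, so they embed cellularly in orientable surfaces of positive genus. Theorem B, with $2+\varepsilon$ below the given value, realizes each value exactly. For fixed $m$, the values in part (2) increase to infinity with $q$, starting from $1$ at $q=2$, in steps of at most $\log2/\operatorname{arccosh}(m-1)$. Letting $m\to\infty$ gives density. ∎

*Proof of Theorem A.* The upper bound follows from Theorem 3.1 and Proposition 3.2.

For the infimum, let $\Gamma$ be a wedge of $2g$ pentagons, cellularly embedded in the surface of genus $g$. Its right-angled Coxeter group is an amalgam of Fuchsian groups over $\mathbb Z/2$, so it has conformal dimension $1$ by (F3). Theorem B then gives an element of $\mathcal D_g$ in $[2,2+\varepsilon]$ for every $\varepsilon>0$.

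For the lower bound on the supremum, note that $\Gamma_q$ has $(q+1)(q^2+q+1)$ edges. If this number is at most $2g$, then $\Gamma_q$ is a subcomplex of a triangulation of the surface of genus $g$. By [CDSS, Lemma 5.2], some subdivision is flag, has no induced square, and contains $\Gamma_q$ as a full subcomplex. Taking $q$ to be a power of $2$ comparable to $g^{1/3}$ gives
$$\sup\mathcal D_g\ge\frac{\log g}{3\log\beta}-O(1).$$
Together with $\sup\mathcal D_g\ge2$, this completes the proof. ∎
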